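\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ec}{\mathcal{E}_{\mathrm{cut}}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\title{Algebraic Relations among Banana Feynman Integrals\\ to All Orders in Dimensional Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all algebraic relations among the Laurent coefficients of massive banana integrals and their maximal cuts in $D=2-2\eps$ dimensions. The result holds for any number $l\ge2$ of loops, any pattern of equal and unequal masses, and all orders in $\eps$. It follows from an exact computation of the differential Galois group of the $\eps$-expansion. In a suitable basis, the coefficients of the non-negative powers of $\eps$ in the master integrals are algebraically independent, even after all maximal cuts are adjoined. The relations among the cuts are generated by the twisted bilinear relations, a determinant identity, and finitely many linear relations that are absent for equal masses. We also prove that, for any fixed positive masses, the banana integral satisfies no algebraic differential equation in $D$. For equal masses we give the relations explicitly, extend the known one-fold integral representation from $D=2$ to general $D$, and count the new functions at each order. The coefficient of $\eps^N$ is shown to have a minimal differential equation of order $l(N+1)+1$.
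\end{abstract}

\section{Introduction}

A dimensionally regulated Feynman integral is used through the coefficients of its Laurent expansion in the regulator $\eps$. To simplify an amplitude, or to decide whether its poles cancel, one needs the relations among these coefficients. For multiple polylogarithms the shuffle algebra provides them. Much less is known for integrals attached to Calabi-Yau varieties, of which the $l$-loop banana integrals are the standard example~\cite{KNS,BFKNS}.

B\"onisch, Duhr, Fischbach, Klemm and Nega~\cite{BDFKN} derived bilinear relations among the maximal cuts of the equal-mass banana integrals in $D=2$ from Griffiths transversality. They used them to write the uncut integrals as one-fold integrals of periods, and conjectured that there are no other bilinear relations. They also obtained series representations and differential equations in $D=2-2\eps$, but noted that their relations do not carry over directly to $\eps\neq0$.

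Much has been learned since. There are $\eps$-factorized differential equations~\cite{PWW,Aspects} and all-loop expansions~\cite{Vanhove}. The rank and the monodromy of the generic-mass system were recently studied in ref.~\cite{Dmod}, building on work on Lauricella's function $F_C$~\cite{HT,Goto,Matsumoto}. Bilinear relations between maximal cuts at $\eps$ and $-\eps$, found earlier in examples by Lee~\cite{Lee}, are now understood in general as twisted Riemann bilinear relations~\cite{CM,TRBR}. They constrain canonical differential equations~\cite{Selfdual} and monodromy matrices~\cite{LP}.

These works produce relations, but do not show that a list of relations is complete. Completeness is a statement about a differential Galois group. At fixed values of the parameters, such groups have been computed for generalized hypergeometric equations~\cite{BH} and studied for irreducible $F_C$ systems~\cite{GK}. Parameterized Galois theory treats derivatives at generic values of a parameter~\cite{CS}, and has been applied to ${}_2F_1$~\cite{BCD}. Neither determines the relations among the Laurent coefficients at $\eps=0$, where the banana system is resonant. To our knowledge these have not been determined before. We do so here in three steps.

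First, we compute the Galois group of the whole $\eps$-expansion, for all $l\ge2$ and every mass pattern (Theorem~\ref{thm:group}). On the maximal cuts it is the subgroup of a unitary group over $\C[[\eps]]$ that acts trivially on a discriminant module and obeys a determinant condition. The shape of this answer was suggested by the theorems of Janssen and Ebeling on vanishing lattices~\cite{Janssen,Ebeling}. Salter's density theorem for the Burau representation~\cite{Salter} is a close analogue for braid groups.

Second, we deduce generators for the ideal of all algebraic relations among the Laurent coefficients (Theorem~\ref{thm:rel}). For arbitrary fixed positive masses, we show that the coefficients of the scalar integral are algebraically independent functions of $p^2$ (Theorem~\ref{thm:fixed}). The conjecture of ref.~\cite{BDFKN} is the case of equal masses, order $\eps^0$ and degree two. That case is within reach of classical methods, and the substance of our results lies in the higher orders and the unequal masses.

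Third, we make the equal-mass case explicit. This extends the bilinear relations and the integral formula of ref.~\cite{BDFKN} to all $\eps$. It also lowers the order of their differential equation for the coefficient of $\eps^N$ from $(l+1)(N+1)$ to the optimal value $l(N+1)+1$.

The paper is organized as follows. In section~\ref{sec:setup} we fix notation and derive the monodromy. Section~\ref{sec:group} contains the computation of the Galois group, and section~\ref{sec:rel} the resulting relations. Section~\ref{sec:equal} treats equal masses, and we conclude in section~\ref{sec:concl}. Two appendices contain technical proofs.

\section{Banana integrals and their monodromy}\label{sec:setup}

\subsection{Banana integrals and maximal cuts}

We consider the banana graph with $l\ge2$ loops, $n=l+1$ propagators of non-zero masses $m_i$, and external momentum $p$. We set
\begin{equation}
z_i=\frac{m_i^2}{p^2},\qquad \theta_i=z_i\partial_{z_i},\qquad \theta=\sum_i\theta_i,\qquad q=e^{2\pi i\eps},
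\end{equation}
and write $R=\C[[\eps]]$ and $R^+=\C[[\eps^2]]$. A bar denotes the $\C$-linear substitution $\eps\to-\eps$, never complex conjugation. The symbol $\equiv$ means equality modulo $\eps$.

\paragraph{The solution space.}
The equation $\theta_y(\theta_y-\eps)f=yf$ has the Bessel solutions
\begin{equation}
f_0=y^{\eps/2}I_{-\eps}(2\sqrt y),\qquad f_1=y^{\eps/2}I_{\eps}(2\sqrt y),\qquad
\kappa=\frac{f_1-f_0}{q-1}=\frac{i\,y^{\eps/2}}{\pi q^{1/2}}K_\eps(2\sqrt y).
\end{equation}
Let $B=Rf_0\oplus R\kappa$ and $\widehat V=B^{\otimes n}$. We regard $u\in\widehat V$ as a function of $n$ variables and define
\begin{equation}\label{eq:Phi}
\Phi(u)(z)=\int_0^\infty\rd y\,\rho(y)\,u(z_1y,\dots,z_ny),\qquad \rho(y)=2y^{-\eps/2}K_\eps(2\sqrt y).
\end{equation}
For products of $f_0$ and $\kappa$ this converges if $\eps$ is small and $\sum|\sqrt{z_i}|<1$, and we extend $R$-linearly. On series, $\Phi$ acts term by term as $\Gamma(1+\theta)\Gamma(1+\theta-\eps)$. Hence $\Phi(u)$ solves the Lauricella system
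\begin{equation}\label{eq:FC}
\big[\theta_i(\theta_i-\eps)-z_i(\theta+1)(\theta+1-\eps)\big]\Phi(u)=0,\qquad 1\le i\le n.
\end{equation}
For $j\in\{0,1\}^n$ and $f_j=f_{j_1}\otimes\dots\otimes f_{j_n}$, the functions $\Phi(f_j)$ are the $\eps$-Frobenius basis of ref.~\cite{BDFKN}.

We use two published facts about eq.~\eqref{eq:FC}.
\begin{itemize}
\item It has rank $2^n$ and regular singularities, and its singular locus in $\C^n$ is given by $\prod_iz_i\prod_{\pm}(1\pm\sqrt{z_1}\pm\dots\pm\sqrt{z_n})=0$~\cite{HT,Matsumoto}.
\item The fundamental group of the complement, based at small positive $z$, is generated by $n$ commuting loops around $z_i=0$ and one loop around the threshold $\sum\sqrt{z_i}=1$~\cite[Theorem~5.2]{Goto}.
\end{itemize}
The principal symbols of eq.~\eqref{eq:FC} do not involve $\eps$, so analytic continuation preserves holomorphy in $\eps$ and acts $R$-linearly on $\widehat V$. We call the monodromies of the loops above $M_1,\dots,M_n$ and $T$, and put $M=\prod_iM_i$. The operator $M_i$ acts on the $i$-th factor by
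\begin{equation}\label{eq:Mi}
f_0\mapsto f_0,\qquad \kappa\mapsto q\kappa+f_0,
\end{equation}
and $Mf_j=q^{|j|}f_j$, where $|j|=\sum j_i$.

\paragraph{The Feynman integral.}
Define
\begin{equation}
v=\kappa^{\otimes n},\qquad u_0=(M-1)v=\sum_j\frac{(-1)^{|j|}(q^{|j|}-1)}{(1-q)^n}f_j,\qquad \cJ=\Phi(u_0).
\end{equation}
After applying the reflection formula for $\Gamma$, the hypergeometric representation in section~5.1 of ref.~\cite{BDFKN} states that the banana integral with unit propagator powers equals $(-p^2)^{\eps-1}\prod_i(m_i^2)^{-\eps}\,\cJ$, up to a unit of $R$. We will allow logarithms as coefficients in our relations, so the prefactor plays no role.

\paragraph{Mass patterns.}
A mass pattern is a division of the propagators into $r$ groups of sizes $n_1,\dots,n_r$, with one independent mass per group. Equal masses have $r=1$ and generic masses $r=n$. Once a pattern is fixed, $z_1,\dots,z_r$ and $M_1,\dots,M_r$ refer to the groups, and
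\begin{equation}
V=\operatorname{Sym}^{n_1}B\otimes\dots\otimes\operatorname{Sym}^{n_r}B\subset\widehat V
\end{equation}
is the submodule invariant under permutations within the groups. On $V$, the map $\Phi$ to functions of $z_1,\dots,z_r$ is injective, also modulo $\eps$. Indeed, at $\eps=0$ the monomials in $f_0$ and $\kappa$ have distinct leading powers of logarithms, and $\Gamma(1+\theta)^2$ is invertible on series with logarithms.

\paragraph{Maximal cuts.}
As in ref.~\cite{BDFKN}, the space of maximal cuts is the span of the $\Phi(f_j)$ with $|j|\ge2$. It contains the lattice $\Phi(L)$, where
\begin{equation}
L=PV,\qquad P=q^{-1/2}M^{-1}(M-1)(M-q).
\end{equation}
The kernel of $P$ on $V$ has rank $r+1$, so $L$ has rank $d=\prod_i(n_i+1)-r-1$. This gives the familiar numbers $d=l$ for equal masses and $d=2^{l+1}-l-2$ for generic masses.

\subsection{The monodromy representation}

We equip $B$ with the pairing
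\begin{equation}
\langle f_0,f_0\rangle=q^{1/2}-q^{-1/2},\quad \langle f_0,\kappa\rangle=q^{1/2},\quad \langle\kappa,f_0\rangle=-q^{-1/2},\quad\langle\kappa,\kappa\rangle=0,
\end{equation}
extended by $\langle au,bu'\rangle=a\bar b\langle u,u'\rangle$. It is invariant under eq.~\eqref{eq:Mi}. Its tensor power is a pairing on $\widehat V$ and on $V$ with Gram determinant a unit, and $\overline{\langle u,u'\rangle}=(-1)^n\langle u',u\rangle$. The $M_i$ are unitary, $P$ is self-adjoint, and
\begin{equation}\label{eq:eta}
\langle v,v\rangle=0,\qquad\langle Mv,v\rangle=q^{n/2},\qquad \eta:=\langle Pv,v\rangle=q^{l/2}-(-1)^lq^{-l/2}.
\end{equation}

For generic parameters of $F_C$, Goto~\cite{Goto} showed that $T$ is a reflection. We need its exact form on our lattice, so we derive it directly.

\begin{prop}\label{prop:T}
With $\delta=Pv$, we have $Tu=u-q^{-l/2}\langle u,v\rangle\,\delta$ for all $u\in\widehat V$.
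\end{prop}

\begin{proof}
It suffices to check this on all rays $z=a/t^2$ with $a_i>0$ and $\sum\sqrt{a_i}=1$. The threshold is at $t=1$, and
\[
\Phi(u)=t^2\int_0^\infty\rd y\,\rho(t^2y)\,u(ay).
\]
Up to powers of $y$, the function $f_0$ grows like $e^{2\sqrt y}$, while $\kappa$ and $\rho$ decay like $e^{-2\sqrt y}$. If $u$ is a product of $f_0$ and $\kappa$ with at least one $\kappa$, the integral therefore converges near $t=1$, and $Tu=u$. These products are orthogonal to $v$ and form a basis together with $Mv$.

It remains to compute $TMv$. Let $\varphi(t)=\Phi(v)$. Rotating the contour shows that $\varphi$ is holomorphic for $|\arg t|<\pi$. For $0<|t|<1$ the original integral converges for every value of $\arg t$. As a function of $t^2$, the kernel $t^2\rho(t^2y)$ has local exponents $1$ and $1-\eps$. Hence
\[
\varphi(e^{-i\pi}t)=(1+q)\varphi(t)-q\,\varphi(e^{i\pi}t)\qquad\text{for }0<|t|<1.
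\]
For large $t$ we have $\Phi(M^{\pm1}v)=\varphi(e^{\mp i\pi}t)$. Continue $\varphi(e^{-i\pi}t)$ from $t>1$ through the upper half-plane to $t<1$, apply the identity, and return through the lower half-plane. On both halves of the path the arguments stay in the sector of holomorphy. We obtain $TMv=(1+q)v-qM^{-1}v=Mv-q^{1/2}\delta$, which is the claim by eq.~\eqref{eq:eta}.
\end{proof}

In particular, $\Phi(\delta)$ is the threshold discontinuity of $\cJ$ up to a unit, and $L$ is stable under monodromy. On $L$ we define
\begin{equation}
h(Pu,Pu')=\langle Pu,u'\rangle .
\end{equation}
This form is well defined and non-degenerate over $\C((\eps))$. The $M_i$ preserve it. So does $T$, because
\begin{equation}\label{eq:TL}
Tw=w-q^{-l/2}h(w,\delta)\,\delta,\qquad w\in L,
\end{equation}
fixes $\delta^\perp$ and multiplies $\delta$ by $(-1)^lq^{-l}$. The form $h$ may degenerate at $\eps=0$. This is measured by the dual lattice
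\begin{equation}
L^\#=\{w\in L\otimes\C((\eps)):h(w,L)\subset R\}\supset L .
\end{equation}
We fix a basis $w_1,\dots,w_d$ of $L$ and let $\bS$ be the inverse transpose of the Gram matrix $h(w_a,w_b)$. The columns of $\bS$ are a basis of $L^\#$.

\section{The Galois group of the $\eps$-expansion}\label{sec:group}

\subsection{Galois groups from monodromy}

We work with three differential fields $\cF\subset\Ec\subset\cE$. The first is
\begin{equation}
\cF=\C(z_1,\dots,z_r,\log z_1,\dots,\log z_r).
\end{equation}
The field $\Ec$ is obtained by adjoining all Taylor coefficients in $\eps$ of the maximal cuts $\Phi(w_a)$, with their $z$-derivatives. Adjoining also those of $\cJ$ gives $\cE$. Define
\begin{equation}\label{eq:U}
U=\big\{g\in \mathrm{GL}_d(R):\ g\bS\bar g^T=\bS,\ \ (g-1)\bS\in R^{d\times d},\ \ \det g=\pm q^c\text{ for some }c\in\C\big\}.
\end{equation}
The first two conditions say that $g$ preserves $h$ and acts trivially on $L^\#/L$.

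\begin{thm}\label{thm:group}
For $l\ge2$ and every mass pattern, the differential Galois group of $\Ec/\cF$ is $U$, and that of $\cE/\cF$ is $L\rtimes U$. A pair $(w,g)$ acts by $\Phi(w_a)\mapsto\Phi(gw_a)$ and $\cJ\mapsto\cJ+\Phi(w)$.
\end{thm}

The proof occupies the rest of this section. We first reduce it to a statement about monodromy.

The $R$-linear automorphisms of $V/\eps^NV$ form an algebraic group over $\C$. By the \emph{closure} of a subgroup of $\mathrm{GL}(V)$ we mean the inverse limit of its Zariski closures in these groups. Its Lie algebra is the inverse limit of their Lie algebras. All transition maps are surjective. This Lie algebra is closed in the $\eps$-adic topology, but a priori it is only a vector space over $\C$. The main task is to show that its elements can be multiplied by series in $\eps^2$.

Let $\Gamma_0$ be the group of monodromies of loops with winding number zero around every $z_i=0$. Let $G$ be its closure and $\mathfrak g$ the Lie algebra of $G$. The full monodromy group is generated by the normal subgroup $\Gamma_0$ and the $M_i$. Modulo $\eps^N$ the $M_i$ are unipotent, so $M^s=\prod M_i^{s_i}$ is defined for $s\in\C^r$ and is polynomial in $s$.

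The Taylor coefficients of $\Phi(V)$ up to a given order solve a linear system that is an iterated extension of the system at $\eps=0$. It therefore has regular singularities. For such a system, the Galois group over the rational functions is the Zariski closure of the monodromy group, and single-valued elements of the solution field are rational~\cite{Deligne,vdPS}. After adjoining the logarithms, the closure consists of the elements $gM^s$ with $g\in G$, which shift $\log z_i$ by $2\pi is_i$. Hence the Galois group over $\cF$ is $G$. The groups in Theorem~\ref{thm:group} are its images under restriction to $L$ and to $L+Ru_0$.

\subsection{The upper bound}

We show that $G|_L\subset U$. For generic masses, $\Gamma_0$ is generated by the elements $M^sTM^{-s}$ with $s\in\mathbb Z^n$. These lie in $U$ by eq.~\eqref{eq:TL}, and they satisfy
\begin{equation}\label{eq:gV}
(g-1)V\subset L .
\end{equation}

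For any other pattern, an element $g\in\Gamma_0$ is the restriction of a generic-mass element that commutes with the permutations within the groups. Averaging over these permutations exhibits $L$ as an orthogonal direct summand of $P\widehat V$. So $g$ inherits eq.~\eqref{eq:gV} and the first two conditions in eq.~\eqref{eq:U}.

For the determinant, note that in the basis of products of $f_0$ and $\kappa$ all monodromy matrices are invertible over $\mathbb Q[q,q^{-1}]$. Thus $\det g|_V=aq^k$ with $a\in\mathbb Q$ and $k\in\mathbb Z$. By eq.~\eqref{eq:gV} this equals $\det g|_L$, and unitarity gives $a=\pm1$.

All these conditions are polynomial equations for the Taylor coefficients of $g$. For $\gamma=\det g$ they read
\begin{equation}\label{eq:gamma}
\gamma(0)^2=1,\qquad \gamma\,\partial_\eps^2\gamma=(\partial_\eps\gamma)^2 .
\end{equation}
They therefore hold on $G$.

\subsection{The lower bound}\label{sec:lower}

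For $u,u'\in V$ let $A(u,u')=\langle\,\cdot\,,u'\rangle Pu$, an endomorphism of $V$ with trace $\langle Pu,u'\rangle$. Given a basis $v_a$ of $V$, consider the operators
\begin{equation}\label{eq:Y}
Y=\sum_{a,b}x_{ab}\,A(v_a,v_b),\qquad x_{ab}\in R,\qquad \bar x_{ab}=(-1)^lx_{ba}.
\end{equation}
This set is independent of the basis, and $\tr Y\in\eps R^+$.

\begin{prop}\label{prop:lie}
Every $Y$ of the form \eqref{eq:Y} with $\tr Y\in\C\eps$ lies in $\mathfrak g$.
\end{prop}

\begin{proof}
The group $G$ contains $M^sTM^{-s}$ for integer $s$, and hence, by polynomiality, for all $s\in\C^r$. We use no other elements.

By eq.~\eqref{eq:Mi}, $M^sv\equiv\bigotimes_i(\kappa+s_if_0)^{\otimes n_i}$. These vectors span $V/\eps V$. Since $P\equiv M+M^{-1}-2$, we find with $\tau=s-s'$
\[
\langle PM^sv,M^{s'}v\rangle\equiv\prod_i(\tau_i+1)^{n_i}+\prod_i(\tau_i-1)^{n_i}-2\prod_i\tau_i^{n_i}.
\]
This polynomial is not constant, since its restriction to the diagonal has degree $n-2\ge1$. We can therefore choose a basis $v_a=M^{s_a}v$ of $V$ such that, for all $a\ne b$, the value of $\langle Pv_a,v_b\rangle$ at $\eps=0$ lies outside $[-2,2]$.

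For $a\neq b$ let $\Pi_{ab}$ be the span of $Pv_a$ and $Pv_b$. Its Gram determinant is a unit, so $V=\Pi_{ab}\oplus\{v_a,v_b\}^\perp$. The conjugates of $T$ by $M^{s_a}$ and $M^{s_b}$ act trivially on the second summand and as reflections on the first. The operators \eqref{eq:Y} involving only the indices $a,b$ are exactly the anti-self-adjoint endomorphisms of $\Pi_{ab}$, extended by zero. By Proposition~\ref{prop:two} in appendix~\ref{app:two}, $\mathfrak g$ contains all those of trace zero. It also contains $X_a=(\eps/\eta)A(v_a,v_a)$, which has trace $\eps$.

Any $Y$ is a sum of operators $Y_{ab}$ involving two indices. Both $Y_{ab}-\eps^{-1}(\tr Y_{ab})X_a$ and all $R^+$-multiples of $X_a-X_1$ are traceless and involve at most two indices, so they lie in $\mathfrak g$. Thus $Y-\eps^{-1}(\tr Y)X_1\in\mathfrak g$. If $\tr Y\in\C\eps$, the subtracted term lies in $\mathfrak g$ too.
\end{proof}

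The restrictions of these operators to $L$ form the Lie algebra of $U$,
\begin{equation}\label{eq:u}
\mathfrak u=\big\{Y=x\bS^{-1}:\ x\in R^{d\times d},\ \bar x^T=(-1)^lx,\ \tr Y\in\C\eps\big\}.
\end{equation}
Equivalently, $Y$ is anti-self-adjoint for $h$, maps $L^\#$ to $L$, and has trace in $\C\eps$.

\paragraph{From the Lie algebra to the group.}
The form $h$ induces a non-degenerate form on the vector space $L_0=L/(L\cap\eps L^\#)$. It is alternating for even $l$ and symmetric for odd $l$. The algebra $\mathfrak u$ maps onto $\mathfrak{sp}(L_0)$ or $\mathfrak{so}(L_0)$: take $x$ constant and correct the trace by an element of $\eps^2R^+X_1$. For odd $l$, $T$ acts on $L_0$ with determinant $-1$. In both cases $G$ maps onto the full isometry group of $L_0$.

It remains to consider $g\in U$ acting trivially on $L_0$. Then $(g-1)L\subset\eps L^\#$, and so $(g-1)^2L\subset\eps L$. The series $\log g$ converges, is anti-self-adjoint, maps $L^\#$ to $L$, and has trace $\log\det g\in\C\eps$. Hence $\log g\in\mathfrak u$ and $g\in G|_L$. This proves $G|_L=U$.

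\subsection{The uncut integral}\label{sec:uncut}

By eq.~\eqref{eq:gV}, an element of $G$ shifts $u_0$ by a vector in $L$. We show that every shift is realized by an element that fixes all maximal cuts.

Let $e\in V$ be the sum of the $n$ products that contain one factor $\kappa$ and $l$ factors $f_0$. It is a combination of the $f_j$ with $|j|\le1$, so $Pe=0$. For any $u\in V$ the operator
\begin{equation}\label{eq:shift}
Y_u=A(u,e)+(-1)^lA(e,u)=\langle\,\cdot\,,e\rangle\,Pu
\end{equation}
has the form \eqref{eq:Y}. It has trace zero, vanishes on $L$, and squares to zero. By Proposition~\ref{prop:lie}, $1+Y_u\in G$. This element shifts $u_0$ by $\langle u_0,e\rangle Pu$, and
\begin{equation}
\langle u_0,e\rangle=\langle Mv,e\rangle-\langle v,e\rangle\equiv(-1)^ln
\end{equation}
is a unit. The shifts therefore fill $PV=L$, which completes the proof of Theorem~\ref{thm:group}.

\section{The complete set of relations}\label{sec:rel}

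\subsection{Relations among Laurent coefficients}

\paragraph{Regular bases.}
Let $\mathcal D_1,\dots,\mathcal D_d$ be differential operators in $z$ with coefficients rational in $z$ and $\eps$. They define master integrals and a matrix of maximal cuts,
\begin{equation}
J_a=\mathcal D_a\cJ=\sum_kJ_a^{(k)}\eps^k,\qquad \bW_{ab}=\mathcal D_a\Phi(w_b)=\sum_k\bW^{(k)}_{ab}\eps^k .
\end{equation}
We call the basis \emph{regular} if $\bW$ has no pole at $\eps=0$ and $\det\bW^{(0)}\neq0$.

Regular bases exist, by the procedure used for $\eps$-regular bases in ref.~\cite{LO}. The $\Phi(w_b)$ are linearly independent, so suitable partial derivatives give a matrix $\bW$ without poles and with $\det\bW\ne0$. Suppose that $\det\bW^{(0)}=0$. The left kernel of $\bW^{(0)}$ is invariant under monodromy, so it has a basis of rational vectors. Replace one of the operators by the corresponding combination divided by $\eps$. This creates no pole and lowers the order of vanishing of $\det\bW$ by one, so the procedure terminates.

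\begin{thm}\label{thm:rel}
Let $l\ge2$, and fix a mass pattern and a regular basis.
\begin{enumerate}
\item[(i)] The $J_a^{(k)}$ with $k<0$ lie in $\cF$. The $J_a^{(k)}$ with $k\ge0$ and $1\le a\le d$ are algebraically independent over $\Ec$, and they generate $\cE$ over $\Ec$.
\item[(ii)] The coefficients of $\bW$ generate $\Ec$ over $\cF$. With $\omega=\det\bW$, they satisfy
\begin{gather}
\bW(z,\eps)\,\bS(\eps)\,\bW(z,-\eps)^T=\mathbf Z(z,\eps),\label{eq:R1}\\
\omega(z,0)^2=\alpha(z),\qquad \omega\,\partial_\eps^2\omega-(\partial_\eps\omega)^2=\beta(z,\eps)\,\omega^2,\label{eq:R2}\\
\text{pole part of }\bW(z,\eps)\,\bS(\eps)=\mathbf N(z,\eps),\label{eq:R3}
\end{gather}
where $\alpha$ and the Laurent coefficients of $\mathbf Z$, $\beta$ and $\mathbf N$ lie in $\cF$.
\item[(iii)] The Laurent coefficients of eqs.~\eqref{eq:R1}--\eqref{eq:R3} generate the ideal of all polynomial relations over $\cF$ among the $\bW^{(k)}_{ab}$ and $J_a^{(k)}$ with $k\ge0$.
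\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:group}, the Galois group acts by
\begin{equation}\label{eq:action}
\bW\mapsto\bW g,\qquad J\mapsto J+\bW c,\qquad g\in U,\quad c\in R^d,
\end{equation}
and its fixed field is $\cF$. The pole part of $J$ is fixed. By eqs.~\eqref{eq:U} and~\eqref{eq:gamma}, so are the quantities $\mathbf Z,\alpha,\beta,\mathbf N$ defined by eqs.~\eqref{eq:R1}--\eqref{eq:R3}.

For any partial derivative $\mathcal D$, write the row $(\mathcal D\Phi(w_b))_b$ as $\lambda\bW$. Then $\lambda$ and $\mathcal D\cJ-\lambda J$ are fixed as well, so their coefficients lie in $\cF$. This proves both statements about generators.

Suppose a polynomial over $\Ec$ vanishes on the $J_a^{(k)}$ with $0\le k\le N$. It then vanishes on the coefficients of $J+\bW c$ for all complex vectors $c^{(0)},\dots,c^{(N)}$, hence identically in these variables. The substitution is affine and block triangular with diagonal blocks $\bW^{(0)}$. It is therefore invertible, and the polynomial is zero. This completes (i) and (ii).

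For (iii), part (i) lets us consider a relation $Q$ among the coefficients of $\bW$ alone. Let $\mathbf X$ be a matrix of power series with indeterminate coefficients. Let $\mathcal I$ be the ideal generated by eqs.~\eqref{eq:R1}--\eqref{eq:R3} with $\mathbf X$ in place of $\bW$. Over $\Ec$ we make the invertible substitution $\mathbf X=\bW g$. It turns $\mathcal I$ into the ideal generated by the equations \eqref{eq:U} of $U$, with the determinant condition written as in eq.~\eqref{eq:gamma}.

These equations define an affine group scheme over $\C$, which is reduced by Cartier's theorem~\cite[section~11.4]{Waterhouse}. The Nullstellensatz holds over $\C$ in countably many variables~\cite{Lang}. Hence the equations generate the ideal of all polynomials vanishing on $U$. By eq.~\eqref{eq:action}, $Q(\bW g)$ is such a polynomial. So $Q\in\mathcal I\otimes_\cF\Ec$, and since $Q$ has coefficients in $\cF$, it lies in $\mathcal I$.
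\end{proof}

Equation~\eqref{eq:R1} is the twisted Riemann bilinear relation, and eq.~\eqref{eq:R2} says that the determinant is elementary. Equation~\eqref{eq:R3} contains finitely many linear relations, and is empty if $h$ is non-degenerate at $\eps=0$. Ref.~\cite{TRBR} found that the twisted Riemann bilinear relations yield no quadratic relations for uncut integrals. Part (i) shows that for banana integrals no method can: once the linear reduction to a regular basis is done, no relation of any degree remains.

\subsection{Fixed masses and the dependence on the dimension}

So far the distinct masses were independent variables. For the scalar integral, independence survives every specialization to positive values.

\begin{thm}\label{thm:fixed}
Let $l\ge2$ and fix any positive masses. Let $\mathcal K$ be the field of functions of $p^2$ generated over $\C$ by $p^2$, $\log p^2$ and the Taylor coefficients of all maximal cuts and their derivatives. Then the Taylor coefficients $\cJ^{(0)},\cJ^{(1)},\dots$ of $\cJ$ are algebraically independent over $\mathcal K$. Moreover, $\cJ$ satisfies no non-trivial polynomial differential equation in $\eps$ with coefficients in $\mathcal K((\eps))$.
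\end{thm}

\begin{proof}
The loops defining $M$ and $T$ can be taken in the $p^2$-plane. The elements $M^kTM^{-k}$ act trivially on the orthogonal complement of $\operatorname{Sym}^nB$ in $\widehat V$. On $\operatorname{Sym}^nB$ they are the only elements used in Proposition~\ref{prop:lie} for $r=1$. By eq.~\eqref{eq:shift} with $u\in Rv$, the closure of the group they generate contains elements that fix $P\widehat V$ and send $\cJ$ to $\cJ+c\,\Phi(\delta)$, for every $c\in R$.

A polynomial relation is preserved by analytic continuation, hence by the closure. At $\eps=0$ and large $p^2$, the leading term of $\Phi(\delta)$ is $n(n-1)(-\log p^2/2\pi i)^{n-2}$, which is not zero. The triangular substitution in the proof of Theorem~\ref{thm:rel} now shows that the relation is trivial.

Finally, each Laurent coefficient of a differential equation in $\eps$ is a polynomial relation among finitely many $\cJ^{(k)}$. All of these are trivial, so the equation holds for every power series. The derivatives up to order $N$ of a generic polynomial of degree $N$ are algebraically independent over $\mathcal K((\eps))$. The equation is therefore trivial.
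\end{proof}

\section{Equal-mass banana integrals}\label{sec:equal}

Now let $r=1$ and $z=m^2/p^2$. Modulo $\eps$, $M$ is a single Jordan block of size $l+2$ on $V$, so $P$ still has rank $l$. Hence $L$ is a direct summand of $V$ and $h$ is non-degenerate at $\eps=0$. Thus eq.~\eqref{eq:R3} is empty, and $\mathcal D_a=\theta^{a-1}$ is a regular basis.

To match ref.~\cite{BDFKN} we multiply all functions by $z^{1-\eps}$, which does not affect Theorem~\ref{thm:rel}. Up to a unit of $R$, $\cJ$ then becomes the integral called $J_{l,1}(z;\eps)$ there.

\subsection{Bilinear relations in dimensional regularization}

The maximal cuts are annihilated by an operator $\cL_\eps$ of order $l$. In appendix~\ref{app:op} we show that it can be normalized so that
\begin{equation}\label{eq:op}
\cL_\eps=\Delta(z)\,\theta^l+\dots=\prod_{k=1}^l(\theta-1-k\eps)+\mathcal O(z),\qquad
\cL_\eps^{\,\mathrm{adj}}=(-1)^lz^{-2}\cL_{-\eps}\,z^2 .
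\end{equation}
Here $\Delta(z)=\prod_{0\le j<n/2}\big(1-(n-2j)^2z\big)$, and the adjoint is taken for the measure $\rd z/z$. For generic $\eps$ there is a unique basis of solutions $\varpi_k(z,\eps)=z^{1+k\eps}(1+\mathcal O(z))$ with $1\le k\le l$.

Define functions $\chi_k$ by requiring that $\sum_k\chi_k\,\theta^j\varpi_k$ equals $0$ for $j<l-1$ and $1/\Delta$ for $j=l-1$. It is classical that they solve the adjoint equation. Inverting a Vandermonde matrix at $z=0$ gives $\chi_k=\sigma_kz^{-1-k\eps}(1+\mathcal O(z))$, where
\begin{equation}
\sigma_k=\frac{(-1)^{l-k}}{(k-1)!\,(l-k)!\,\eps^{l-1}} .
\end{equation}
By eq.~\eqref{eq:op}, $\chi_k=\sigma_kz^{-2}\varpi_k(z,-\eps)$. We obtain
\begin{equation}\label{eq:Griffiths}
\sum_{k=1}^l\sigma_k\,\varpi_k(z,-\eps)\,\theta^j\varpi_k(z,\eps)=
\begin{cases}0,&0\le j<l-1,\\ z^2/\Delta(z),&j=l-1.\end{cases}
\end{equation}
This is Griffiths transversality in dimensional regularization. The right-hand side is the Yukawa coupling of ref.~\cite{BDFKN}, written for $\theta$ instead of $\partial_z$, and it receives no corrections in $\eps$.

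Let $Z_{ij}=\sum_k\sigma_k\,\theta^i\varpi_k(z,\eps)\,\theta^j\varpi_k(z,-\eps)$. Equation~\eqref{eq:Griffiths} and $\cL_\eps\varpi_k=0$ give all $Z_{i0}$ as rational functions, and $Z_{i,j+1}=\theta Z_{ij}-Z_{i+1,j}$ gives the rest. So the form $\operatorname{diag}(\sigma_k)$ is invariant under $U$. Since $\mathfrak u$ spans all matrices over $\C((\eps))$, this form is proportional to $\bS$. We have thus made eq.~\eqref{eq:R1} explicit. Equation~\eqref{eq:R2} is made explicit by the Wronskian formula of ref.~\cite{BDFKN}, proved for all $l$ in appendix~\ref{app:op}:
\begin{equation}\label{eq:det}
\det\big(\theta^{j-1}\varpi_k\big)=z^{l+l(l+1)\eps/2}\,\Delta^{-l(1/2+\eps)}\prod_{j<k}\big((k-j)\eps\big) .
\end{equation}

By Theorem~\ref{thm:rel}, every algebraic relation among the Laurent coefficients follows from eq.~\eqref{eq:Griffiths}, its derivatives, and eq.~\eqref{eq:det}. At order $\eps^0$ the group is $\mathrm{Sp}_l(\C)$ or $\mathrm O_l(\C)$ by section~\ref{sec:lower}. The proof of Theorem~\ref{thm:rel}(iii) then shows that the Griffiths relations alone generate all relations among the maximal cuts in $D=2$. This contains the conjecture of ref.~\cite{BDFKN}.

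\subsection{Banana integrals as integrals of maximal cuts}

By the large-momentum expansion in section~5.1 of ref.~\cite{BDFKN}, $J_{l,1}=\sum_kc_k\varpi_k+\psi$, where $\psi$ is a power series in $z$ and
\begin{equation}\label{eq:ck}
\begin{split}
c_k&=-\binom{l+1}{k+1}\frac{\Gamma(-\eps)^{k+1}\,\Gamma(\eps)^{l-k}\,\Gamma(1+k\eps)}{\Gamma(-(k+1)\eps)\,\Gamma(1+l\eps)}\,e^{i\pi k\eps},\\
\psi&=-\frac{(l+1)\,\Gamma(\eps)^l}{\Gamma(1+l\eps)}\,z+\mathcal O(z^2).
\end{split}
\end{equation}
As recalled in appendix~\ref{app:op}, $\cL_\eps J_{l,1}=S_l\,z$ with $S_l=(-1)^{l+1}(l+1)!\,\Gamma(1+\eps)^l/\Gamma(1+l\eps)$. Variation of constants with eq.~\eqref{eq:Griffiths} gives
\begin{equation}\label{eq:closed}
J_{l,1}(z;\eps)=\sum_{k=1}^l\varpi_k(z,\eps)\left[c_k+S_l\,\sigma_k\int_0^z\frac{\rd w}{w^2}\,\varpi_k(w,-\eps)\right].
\end{equation}
The integrals converge for generic $\eps$ with $\operatorname{Re}\eps<0$ and are defined elsewhere by continuation. The terms containing them sum to a power series in $z$, which must be $\psi$. This fixes the constants to be the $c_k$. By eq.~\eqref{eq:Griffiths}, the other master integrals $\theta^jJ_{l,1}$ with $j<l$ are obtained by differentiating only the factor $\varpi_k(z,\eps)$. Equation~\eqref{eq:closed} extends the $D=2$ formula of ref.~\cite{BDFKN} to all orders in $\eps$.

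\subsection{The number of independent functions}

\paragraph{Transcendence degrees.}
The transcendence degree over $\cF$ of the coefficients up to order $\eps^N$ is the dimension of the group \eqref{eq:action} modulo $\eps^{N+1}$. In eq.~\eqref{eq:u}, $\bS$ is now invertible over $R$. The coefficient of $\eps^k$ in $x$ is symmetric for even $l+k$ and antisymmetric otherwise. The trace condition removes one parameter for each odd $k\ge3$. Hence the number of new algebraically independent maximal cuts at order $\eps^k$ is
\begin{equation}
\frac{l\big(l+(-1)^{l+k}\big)}2-\begin{cases}1,&k\ge3\text{ odd},\\0,&\text{otherwise},\end{cases}
\end{equation}
and the uncut integrals add $l$ more at every order. At two loops the sequence is $3,1,3,0,3,0,\dots$. At four loops it is $10,6,10,5,10,5,\dots$, so through order $\eps^2$ there are $26$ independent functions among the $48$ coefficients of $\bW$, and $12$ more from the uncut integrals.

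\paragraph{Minimal differential equations.}
Let $J^{(N)}$ be the coefficient of $\eps^N$ in $J_{l,1}$. Section~6.2 of ref.~\cite{BDFKN} describes a homogeneous equation of order $(l+1)(N+1)$ for it. We claim that the minimal order over $\C(z)$ is
\begin{equation}
l(N+1)+1 .
\end{equation}

The minimal order is the dimension of the span of all analytic continuations of $J^{(N)}$. For $w\in L$ let $\pi_N(w)$ be the coefficient of $\eps^N$ in $z^{1-\eps}\Phi(w)$. With this prefactor the loop around $z=0$ acts as $q^{-1}M$, and $(q^{-1}M-1)u_0\in L$. Together with Theorem~\ref{thm:group}, this shows that the span is $\C J^{(N)}+\pi_N(L)$. The sum is direct by Theorem~\ref{thm:rel}(i).

It remains to see that $\pi_N$ is injective on $L/\eps^{N+1}L$. Its kernel is stable under $U$, which contains the scalars $q^c$, so the kernel is an $R$-submodule. If it were non-zero, it would contain $\eps^Nw$ for some $w\notin\eps L$. But $\pi_N(\eps^Nw)=\pi_0(w)\ne0$. This proves the claim.

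\section{Conclusion}\label{sec:concl}

We have computed the differential Galois group of the $\eps$-expansion of massive banana integrals for all $l\ge2$ and all mass patterns. The maximal cuts satisfy eqs.~\eqref{eq:R1}--\eqref{eq:R3} and their consequences, and nothing else. In a regular basis, every master integral contributes an algebraically independent function at every non-negative order in $\eps$. Whether a polynomial in these functions vanishes can therefore be decided by comparing coefficients.

Our results concern relations among functions, and say nothing about special values at fixed kinematics. We have excluded massless propagators. For unequal masses we have shown that $\mathbf Z$, $\alpha$, $\beta$ and $\mathbf N$ are elementary, but have not computed them in closed form.

The lower bound in section~\ref{sec:lower} uses little about the graph. It needs a threshold whose monodromy is a reflection with an $\eps$-dependent eigenvalue, and enough conjugates of that reflection. It would be interesting to find out which other families of Feynman integrals have these properties.

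\appendix

\section{The group generated by two reflections}\label{app:two}

Let $\Pi=R\delta_1\oplus R\delta_2$ carry a sesquilinear form with $\overline{h(w,w')}=(-1)^nh(w',w)$ and $h(\delta_i,\delta_i)=\eta$, as in eq.~\eqref{eq:eta}. Let $c$ be the value of $h(\delta_1,\delta_2)$ at $\eps=0$, and set
\begin{equation}
T_i=1-q^{-l/2}h(\,\cdot\,,\delta_i)\,\delta_i,\qquad X_i=\frac\eps\eta\,h(\,\cdot\,,\delta_i)\,\delta_i .
\end{equation}
Note that $\eps/\eta\in R$. Write $\mathfrak{su}(\Pi)$ for the traceless anti-self-adjoint endomorphisms of $\Pi$.

\begin{prop}\label{prop:two}
If $c\notin[-2,2]$, the Lie algebra $\mathfrak k$ of the closure of the group generated by $T_1$ and $T_2$ contains $X_1$, $X_2$ and $\mathfrak{su}(\Pi)$.
\end{prop}

\begin{proof}
We have $X_i^2=\eps X_i$, so $X_i$ is nilpotent modulo every power of $\eps$. Moreover $T_i^2=\exp(-4\pi il\,X_i)$, and hence $X_i\in\mathfrak k$.

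Let $\mathfrak m$ be the set of $Y\in\mathfrak k$ with $R^+Y\subset\mathfrak k$. It is an ideal of $\mathfrak k$. From $X_1^2=\eps X_1$ we get
\[
(\operatorname{ad}X_1)^3=\eps^2\operatorname{ad}X_1 .
\]
Since $\mathfrak k$ is $\eps$-adically closed, it follows that $[X_1,\mathfrak k]\subset\mathfrak m$.

\emph{Even $l$.} Here $\eps/\eta$ is a unit. Modulo $\eps$, the $X_i$ are nilpotent and $\tr X_1X_2$ is a non-zero multiple of $c^2$. The elements $[X_1,X_2]$, $[X_1,[X_1,X_2]]$ and $[X_2,[X_1,X_2]]$ of $\mathfrak m$ therefore reduce to a basis of $\mathfrak{sl}_2(\C)$. They form an $R$-basis of the traceless endomorphisms. A combination of them is anti-self-adjoint exactly when its coefficients lie in $R^+$. So $\mathfrak{su}(\Pi)\subset\mathfrak m$.

\emph{Odd $l$.} Here $\eta\equiv2$ and $h$ is symmetric modulo $\eps$. The element $T_1T_2^{-1}$ has determinant $1$ and reduces to a rotation with trace $c^2-2\notin[-2,2]$, which has infinite order. Hence $\mathfrak k$ contains some $\Omega\in\mathfrak{su}(\Pi)$ with $\Omega\not\equiv0$. In a suitable basis that is orthonormal modulo $\eps$, and after rescaling $\Omega$,
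\[
\eps^{-1}X_1\equiv\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \Omega\equiv\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The elements $[X_1,\Omega]$, $[\Omega,[X_1,\Omega]]$ and $[X_1,[X_1,\Omega]]$ of $\mathfrak m$ have the leading terms
\[
\eps\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad 2\eps\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \eps^2\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
If an element of $\mathfrak{su}(\Pi)$ starts at order $\eps^k$, its leading coefficient is antisymmetric for even $k$, and symmetric and traceless for odd $k$. Every such leading term is matched by a multiple of $\Omega$ or by an $R^+$-combination of the three elements above. Successive approximation gives $\mathfrak{su}(\Pi)\subset\mathfrak k$.
\end{proof}

\section{The equal-mass operator and its adjoint}\label{app:op}

We start from the standard recurrence for symmetric powers~\cite{BS}, which is also used in ref.~\cite{BDFKN}. Let $\vartheta=\theta-n\eps/2$ and
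\begin{equation}
\cB_0=1,\qquad\cB_1=\vartheta,\qquad \cB_{k+1}=\vartheta\,\cB_k-k(n+1-k)\big(z+\tfrac{\eps^2}4\big)\cB_{k-1}.
\end{equation}
For $f\in B$, induction gives $\cB_kf^n=n(n-1)\cdots(n-k+1)f^{n-k}\big((\theta-\frac\eps2)f\big)^k$. Thus $\cB=\cB_{n+1}$ annihilates $\operatorname{Sym}^nB$.

Write $\cB=\sum_pz^pQ_p(\theta)$. The local exponents give $Q_0=\prod_{j=0}^n(\theta-j\eps)$, and the recurrence gives $Q_p=b_p\theta^{n+1-2p}+\dots$. The $b_p$ are found by setting $\eps=0$ and letting $\theta$ commute with $z$. The recurrence then computes Sylvester's tridiagonal determinant $\prod_{j=0}^n(\theta-(n-2j)\sqrt z)$, so $\sum_pb_pz^p=\Delta(z)$.

Moving the gamma functions through the powers of $z$, we find $\Phi\,\cB=\theta(\theta-\eps)\,\cL'\,\Phi$, where
\begin{equation}\label{eq:Lprime}
\cL'=\prod_{j=2}^n(\theta-j\eps)+\sum_{p\ge1}z^p\,Q_p(\theta)\,(\theta+1)_{p-1}(\theta+1-\eps)_{p-1}
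\end{equation}
and $(x)_k$ is the rising factorial. So $\cL'\Phi(f_j)$ is a combination of $1$ and $z^\eps$. It is also $z^{|j|\eps}$ times a power series. It therefore vanishes for $|j|\ge2$ and is proportional to $z^\eps$ for $|j|=1$. We set $\cL_\eps=z^{1-\eps}\cL'z^{\eps-1}$. This gives the first part of eq.~\eqref{eq:op} and shows that $\cL_\eps J_{l,1}$ is a multiple of $z$. The multiple $S_l$ is read off from the leading term of $\psi$ in eq.~\eqref{eq:ck}.

\paragraph{The adjoint.}
Let $*$ be the anti-automorphism with $z^*=z$, $\theta^*=-\theta$ and $\eps^*=-\eps$. The operator $\cB$ is the sum over all ways of replacing disjoint adjacent pairs of positions $(k,k+1)$ in the word $\vartheta^{n+1}$ by $-k(n+1-k)(z+\eps^2/4)$. This sum is invariant under reversal of words, and $\vartheta^*=-\vartheta$. Hence $\cB^*=(-1)^l\cB$.

Equivalently, $Q_p$ is multiplied by $(-1)^l$ under $(\theta,\eps)\to(-\theta-p,-\eps)$. The product of the two rising factorials in eq.~\eqref{eq:Lprime} is invariant under this substitution, and the first term is multiplied by $(-1)^l$ under $*$. So $\cL'^*=(-1)^l\cL'$. Conjugating by $z^{1-\eps}$ gives the second part of eq.~\eqref{eq:op}.

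\paragraph{The Wronskian.}
As a polynomial in $\vartheta$, $Q_p$ has coefficients that are even in $\eps$. The symmetry just found then implies that $Q_p=b_p(\vartheta+p/2)^{n+1-2p}$ up to terms whose degree is lower by at least two. Inserting this into eq.~\eqref{eq:Lprime}, the coefficient of $\theta^{l-1}$ in $\cL'$ is
\begin{equation}
l\big(\tfrac12+\eps\big)\,z\Delta'(z)-\tfrac12l(l+3)\,\eps\,\Delta(z).
\end{equation}
Abel's formula, the prefactor $z^{1-\eps}$ and the normalization at $z=0$ give eq.~\eqref{eq:det}.

\end{document}
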